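\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Power monoids and a conjecture of Erd\H{o}s]{On the irreducibles of power monoids\\ and a conjecture of Erd\H{o}s}
\author{Claude}
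\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-empty subsets of a commutative monoid form a monoid under setwise addition. We study how close a set with few repeated differences can be to a set that factors non-trivially.

Suppose that every non-zero element of an abelian group is a difference of two elements of a finite set $S$ in at most $g$ ways. We prove that, if $X$ is a sum of $h \ge 2$ finite sets with at least $k$ elements each, then $|S \cap X| \le |X|/k + O_{h,k}(g^{h/(h-1)})$. The coefficient and the exponent are both optimal. As a consequence, we confirm a conjecture of Erd\H{o}s from the 1960s: no set obtained from the squares by changing $o(\sqrt{x})$ elements up to $x$ is a non-trivial sumset. In fact, $(1-o(1))\sqrt{x}$ changes are needed. We also prove the multiplicative analogue conjectured by Hajdu and S\'ark\"ozy, extend both results to all polynomial sequences for which they can hold, and obtain a sharp bound on the lengths of minimal factorizations.
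\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

Let $H$ be a commutative monoid, written additively. The operation
$$
(A, B) \mapsto A + B := \{a + b \colon a \in A,\ b \in B\}
$$
turns the non-empty subsets of $H$ into a monoid $\mathcal P(H)$, and the finite subsets containing $0$ form a submonoid $\mathcal P_{\fin,0}(H)$. These \evid{power monoids} were brought into factorization theory by Fan and Tringali \cite{FT}. Their length sets and minimal factorizations have since been studied by Antoniou and Tringali \cite{AT}, Cossu and Tringali \cite{CT}, and Reinhart \cite{Re}, among others; see \cite{Tr} for a survey.

All of this arithmetic is built on the irreducibles, which are poorly understood. Call a set \evid{decomposable} if it equals $A + B$ with $|A|, |B| \ge 2$. Almost all sets of non-negative integers are indecomposable, in the infinite case by Wirsing \cite{Wi} and in the finite case by Shitov \cite{Sh} and Bienvenu and Geroldinger \cite{BG}. However, there are few criteria that apply to a given set; one is the antichain condition of \cite[Proposition 2.4]{CT}. The number-theoretic problems that motivate the subject in \cite{CT, Tr} are of precisely this kind. They include Ostmann's conjecture on the primes \cite{Os} and S\'ark\"ozy's conjecture on the squares modulo a prime \cite{Sa}, for which see Kalmynin \cite{Ka}.

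The squares of the integers are indecomposable for a trivial reason: their gaps tend to infinity, whereas in an infinite decomposable set some non-zero difference occurs infinitely often. An arbitrarily sparse perturbation destroys this argument. Erd\H{o}s conjectured that the conclusion survives nonetheless:
\begin{quote}
\textit{If a set of non-negative integers is obtained from the squares by inserting or deleting $o(\sqrt{x})$ elements up to $x$, then it is indecomposable.}
\end{quote}
In 1965, S\'ark\"ozy and Szemer\'edi \cite{SS} proved this with $\sqrt{x}$ replaced by $\sqrt{x}\exp(-c \log x/\log\log x)$, for a suitable constant $c > 0$; see \cite{HS3} for an account. Hajdu and S\'ark\"ozy \cite{HS2, HS3} later studied decompositions of polynomial sequences into product sets. They obtained a multiplicative counterpart of the S\'ark\"ozy--Szemer\'edi theorem, and conjectured that, for $d \ge 2$, one cannot turn $\{u^d + 1 \colon u \in \mathbb N\}$ into a non-trivial product set by changing $o(x^{1/d})$ elements up to $x$. Yip \cite{Yip} confirmed this for $d \ge 3$. To the best of our knowledge, the case $d = 2$ and the original conjecture of Erd\H{o}s have remained open.

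In this paper, we prove both conjectures. They follow from an inequality that holds in every abelian group (Theorem \ref{thm:main}). If no non-zero element has more than $g$ representations as a difference of two elements of a finite set $S$, and $A_1, \ldots, A_h$ are finite sets with at least $k$ elements each, then
\begin{equation}\label{eq:intro}
|S \cap (A_1 + \cdots + A_h)| \le \frac{1}{k}\, |A_1 + \cdots + A_h| + O_{h,k}\bigl(g^{h/(h-1)}\bigr).
\end{equation}
When $S$ contains the whole sumset, this follows from the submultiplicativity inequality of Gyarmati, Matolcsi, and Ruzsa \cite{GMR}. The difficulty in general is that $S$ may occupy most of $A + B$ while only a negligible fraction of the pairs in $A \times B$ have their sum in $S$. We get around it by adding $B$ a second time. The set $S + B$ is large because translates of $S$ barely overlap, whereas Pl\"unnecke's inequality makes $A + B + B$ small once a few elements of $A$ are removed. These few elements must then account for most of $S$.

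Section \ref{sec:prelim} collects definitions and classical tools. In Section \ref{sec:main}, we prove \eqref{eq:intro}, deduce a bound on minimal lengths in $\mathcal P_{\fin,0}(H)$ (Corollary \ref{cor:lengths}), and show that both are sharp. Section \ref{sec:infinite} deals with infinite sets. Theorem \ref{thm:general} establishes Erd\H{o}s's conjecture for all sets of non-negative integers whose differences satisfy an optimal growth condition. Theorem \ref{thm:erdos} shows in particular that every decomposable set differs from the squares in at least $(1 - o(1))\sqrt{x}$ elements up to $x$, so that one can do asymptotically no better than to insert the successor of every square. Finally, Section \ref{sec:mult} settles the conjecture of Hajdu and S\'ark\"ozy and determines all integer polynomials for which its analogue is true (Theorem \ref{thm:mult}).

\section{Irreducibles and thin sets}
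\label{sec:prelim}

We write $\mathbb N$ for the non-negative integers, $\mathbb N^+$ for the positive integers, $\llb a, b \rrb$ for the set of integers from $a$ to $b$, and $\sd$ for the symmetric difference. The number of positive divisors of a non-zero integer $m$ is denoted by $\tau(m)$; recall that $\tau(m) = O_\eps(|m|^\eps)$ for every $\eps > 0$. Throughout, $G$ is an additively written abelian group.

\subsection{Decompositions and minimal factorizations}
Let $H$ be a submonoid of $G$; every cancellative commutative monoid arises in this way. By \cite[Lemma 2.2]{CT}, a set $X \ne \{0\}$ in $\mathcal P_{\fin,0}(H)$ is \evid{irreducible} if and only if it is not a sum of two members of $\mathcal P_{\fin,0}(H)$ properly contained in $X$. It is an \evid{atom} if it is not a sum of two members other than $\{0\}$. If $X = A + B$ with $A, B \subseteq H$, then $a + b = 0$ for some $a \in A$ and $b \in B$, and so $X = (A + b) + (B + a)$ with $0$ in both summands. The atoms are therefore the indecomposable members other than $\{0\}$. For sets with at least three elements, atoms and irreducibles coincide \cite[Proposition 2.3]{CT}.

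A \evid{factorization} of $X$ of \evid{length} $\ell$ is an expression $X = X_1 + \cdots + X_\ell$ with irreducible summands. In our commutative setting, it is \evid{minimal} in the sense of \cite{CT} when no summand can be omitted without changing the sum. In that case, each new summand strictly enlarges a partial sum, so that
\begin{equation}\label{eq:minimal}
\text{any } j \text{ summands of a minimal factorization add up to a set with more than } j \text{ elements}.
\end{equation}
This gives the general bound $\ell \le |X| - 1$ recorded in \cite[Remark 2.6]{CT}.

\subsection{Thin sets}
We will work with the following familiar relaxation of the notion of a Sidon set.

\begin{definition}
Let $g \ge 1$ be a real number. A finite set $S \subseteq G$ is \evid{$g$-thin} if, for every non-zero $z \in G$, there are at most $g$ pairs $(s, s') \in S \times S$ with $s - s' = z$.
\end{definition}

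Equivalently, $|(S + y) \cap (S + z)| \le g$ for all distinct $y, z \in G$. Subsets of a $g$-thin set are $g$-thin. The next two estimates are standard; for Sidon sets, the first appears in Ruzsa's paper \cite{Ru93}.

\begin{lemma}\label{lem:thin}
Let $S \subseteq G$ be $g$-thin.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{thin:i} For every finite $B \subseteq G$, we have $|S + B| \ge \frac12 \min\bigl(|S|\,|B|,\ |S|^2/g\bigr)$.
\item\label{thin:ii} If $D \subseteq G$ is finite and $D_s \subseteq D$ for each $s \in S$, then
$$
\Bigl|\bigcup_{s \in S} (s + D_s)\Bigr| \ge \sum_{s \in S} |D_s| - \frac12 g |D|^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{thin:i} We may assume that $S$ and $B$ are non-empty. Let $\rho(z)$ be the number of $b \in B$ with $z \in S + b$. Then $\sum_z \rho(z) = |S|\,|B|$ and
$$
\sum_z \rho(z)^2 = \sum_{b, b' \in B} |(S + b) \cap (S + b')| \le |S|\,|B| + g|B|^2 \le 2\max\bigl(|S|\,|B|,\ g|B|^2\bigr).
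$$
As $\rho$ is supported on $S + B$, the claim follows from the Cauchy--Schwarz inequality.

\ref{thin:ii} For $z \in D$, let $U_z := \{s + z \colon s \in S,\ z \in D_s\} \subseteq S + z$. The union in the statement is the union of the sets $U_z$. Their sizes add up to $\sum_s |D_s|$, and any two of them share at most $g$ elements. It remains to truncate the inclusion-exclusion formula after its second term.
\end{proof}

\subsection{Two classical inequalities}
We need Pl\"unnecke's inequality \cite{Pl} in the following form (see \cite{Pe} for a short proof): for all non-empty finite $Y, B \subseteq G$, there is a non-empty $Z \subseteq Y$ such that
\begin{equation}\label{eq:plunnecke}
|Z + B + B| \le \frac{|Y + B|^2}{|Y|^2}\, |Z|.
\end{equation}
We also need the Loomis--Whitney inequality \cite{LW}: if $T$ is a finite set of $h$-tuples, with $h \ge 2$, and $T_i$ is the set of $(h-1)$-tuples obtained from them by deleting the $i$-th entry, then
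\begin{equation}\label{eq:LW}
|T|^{h-1} \le |T_1| \cdots |T_h|.
\end{equation}

The set $Z$ in \eqref{eq:plunnecke} may be small, but it can be enlarged by iteration. This device is due to Ruzsa (see \cite{Ru09}), and we include a proof of the version we use.

\begin{lemma}\label{lem:large}
Let $A, B \subseteq G$ be non-empty finite sets and $t > 0$ be a real number. There is a set $A' \subseteq A$ with $|A'| \le t$ such that $|(A \setminus A') + B + B| \le 2|A + B|^2/t$.
\end{lemma}

\begin{proof}
If $|A| \le t$, take $A' := A$. Otherwise, put $Y_1 := A$. As long as $|Y_i| > t$, choose a non-empty $Z_i \subseteq Y_i$ according to \eqref{eq:plunnecke} and put $Y_{i+1} := Y_i \setminus Z_i$. Writing $y_i := |Y_i|$, we reach an index $r$ with $y_{r+1} \le t < y_r$, and we let $A' := Y_{r+1}$. Since $A \setminus A' = Z_1 \cup \cdots \cup Z_r$ and $Y_i + B \subseteq A + B$, we obtain
\[
\frac{|(A \setminus A') + B + B|}{|A + B|^2} \le \sum_{i=1}^r \frac{y_i - y_{i+1}}{y_i^2} \le \sum_{i=1}^{r-1} \Bigl(\frac1{y_{i+1}} - \frac1{y_i}\Bigr) + \frac1{y_r} \le \frac{2}{y_r} < \frac2t. \qedhere
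\]
\end{proof}

\section{Sumsets with a large thin subset}
\label{sec:main}

The following lemma is the key step of the paper. It says that, when $B$ is large, the elements of a $g$-thin subset of $A + B$ essentially involve only $O(g)$ elements of $A$, no matter how they are represented.

\begin{lemma}\label{lem:key}
Let $L \ge 1$ be a real number, $A, B \subseteq G$ be non-empty finite sets with $|B| \ge 4L^2$, and $S \subseteq A + B$ be $g$-thin. For each $s \in S$, fix $a_s \in A$ and $b_s \in B$ with $s = a_s + b_s$. There is then a set $C \subseteq A$ such that
$$
|C| \le 32 L^4 g \qquad\text{and}\qquad |\{s \in S \colon a_s \notin C\}| \le \frac{2|A + B|}{L}.
$$
\end{lemma}

\begin{proof}
Put $m := |A + B|/L$ and $t := 4L^2 \max(m/|B|,\ g)$. Let $A'$ be the set provided by Lemma \ref{lem:large}, and let $S' := \{s \in S \colon a_s \notin A'\}$. Since $S' + B \subseteq (A \setminus A') + B + B$, Lemma \ref{lem:thin}\ref{thin:i} yields
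$$
\frac12 \min\Bigl(|S'|\,|B|,\ \frac{|S'|^2}{g}\Bigr) \le |S' + B| \le \frac{2L^2m^2}{t} = \frac12 \min\Bigl(m|B|,\ \frac{m^2}{g}\Bigr).
$$
Hence $|S'| \le m$. We now separate two cases, according to the value of $t$.

\smallskip
\textsc{Case 1:} $g \ge m/|B|$. Then $|A'| \le t = 4L^2 g$, and we can take $C := A'$.

\smallskip
\textsc{Case 2:} $g < m/|B|$. Then $\theta := m/t = |B|/(4L^2) \ge 1$. For $a \in A$, let $\nu(a)$ be the number of $s \in S$ with $a_s = a$, and define
$$
C := \{a \in A' \colon \nu(a) > \theta\}.
$$
At most $\theta t = m$ elements $s \in S$ have $a_s \in A' \setminus C$. Together with $|S'| \le m$, this shows that at most $2m$ of them have $a_s \notin C$.

To bound $|C|$, we count the ordered pairs $(s, s')$ of distinct elements of $S$ with $a_s = a_{s'}$, in the manner of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. For such a pair, $s - s' = b_s - b_{s'}$ is a non-zero element of $B - B$. So there are at most $g|B|^2$ pairs. On the other hand, each $a \in C$ has $\nu(a) \ge 2$ and contributes $\nu(a)(\nu(a) - 1) \ge \theta^2/2$ pairs. Therefore $|C| \le 2g|B|^2/\theta^2 = 32L^4 g$.
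\end{proof}

We next apply the lemma to all the summands of a sumset at once. The idea of combining lexicographically least representations with \eqref{eq:LW} is borrowed from \cite{GMR}.

\begin{proposition}\label{prop:large}
Let $h \ge 2$ be an integer and $L \ge 1$ be a real number. Let $X = A_1 + \cdots + A_h$, where $A_1, \ldots, A_h \subseteq G$ are finite sets with at least $4L^2$ elements each. For every $g$-thin set $S \subseteq G$, we have
$$
|S \cap X| \le \frac{2h|X|}{L} + (32 L^4 g)^{h/(h-1)}.
$$
\end{proposition}

\begin{proof}
We may assume $S \subseteq X$. Fix a total order on each $A_i$. For $s \in S$, let $(a_1(s), \ldots, a_h(s))$ be the lexicographically least tuple in $A_1 \times \cdots \times A_h$ with sum $s$. If we delete its $i$-th entry, we are left with the lexicographically least tuple in $\prod_{j \ne i} A_j$ with sum $s - a_i(s)$. Indeed, reinserting $a_i(s)$ into a smaller one would give a smaller representation of $s$. In particular, the shortened tuple is determined by $s - a_i(s)$.

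For each $i \in \llb 1, h \rrb$, apply Lemma \ref{lem:key} with $A = \sum_{j \ne i} A_j$, $B = A_i$, and $b_s = a_i(s)$. We get a set $C_i$ with $|C_i| \le 32L^4 g$ such that $s - a_i(s) \in C_i$ for all but at most $2|X|/L$ elements $s \in S$. Thus, the set
$$
T := \{(a_1(s), \ldots, a_h(s)) \colon s \in S, \text{ and } s - a_i(s) \in C_i \text{ for all } i \in \llb 1, h \rrb\}
$$
has at least $|S| - 2h|X|/L$ elements. By the previous paragraph, $|T_i| \le |C_i|$ for every $i$. So \eqref{eq:LW} gives $|T|^{h-1} \le (32L^4 g)^h$, as required.
\end{proof}

Small summands are covered by Lemma \ref{lem:thin}\ref{thin:ii}, and we arrive at our main inequality.

\begin{theorem}\label{thm:main}
Let $h, k \ge 2$ be integers, and let $X = A_1 + \cdots + A_h$, where $A_1, \ldots, A_h$ are finite subsets of an abelian group $G$ with at least $k$ elements each. For every $g$-thin set $S \subseteq G$, we have
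$$
|S \cap X| \le \frac{|X|}{k} + \bigl(2^9 h^4 k^5 g\bigr)^{h/(h-1)}.
$$
\end{theorem}

\begin{proof}
If every $A_i$ has at least $16h^2k^2$ elements, use Proposition \ref{prop:large} with $L = 2hk$. Otherwise, $X = A + B$ with $k \le |B| < 16h^2k^2$. Choose a $k$-element set $B' \subseteq B$, write each $s \in S \cap X$ as $a_s + b_s$ with $a_s \in A$ and $b_s \in B$, and put $D_s := B' - b_s$. Then $s + D_s = a_s + B' \subseteq X$. Moreover, each $D_s$ lies in $B' - B$, a set with at most $16h^2k^3$ elements. By Lemma \ref{lem:thin}\ref{thin:ii},
$$
|X| \ge k\,|S \cap X| - 2^7 h^4 k^6 g,
$$
which is stronger than the claim.
\end{proof}

For $h = k = 2$, we obtain the distance from a thin set to the decomposable sets, up to an error of $O(g^2)$.

\begin{corollary}\label{cor:distance}
If $S \subseteq G$ is $g$-thin and $X \subseteq G$ is finite and decomposable, then $|X \sd S| \ge |S| - 2^{37} g^2$.
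\end{corollary}

\begin{proof}
We have $|X \sd S| = |S| + |X| - 2|S \cap X|$, and $|S \cap X| \le |X|/2 + 2^{36} g^2$ by Theorem \ref{thm:main}.
\end{proof}

In the other direction, if $|S| \ge 2$ and $z \ne 0$, then $X = S + \{0, z\}$ is decomposable and $|X \sd S| \le |S|$. For general $h$ and $k$, the theorem limits the number of factors of any set in which a thin set is dense.

\begin{corollary}\label{cor:lengths}
For every integer $h \ge 2$ and real number $K \ge 1$, there is a constant $c > 0$ with the following property. Let $H$ be a submonoid of an abelian group, and suppose that $X \in \mathcal P_{\fin,0}(H)$ has a $g$-thin subset $S$ with $|X| \le K|S|$ and $g \le c\,|S|^{1 - 1/h}$. Then every minimal factorization of $X$ has length at most $\lfloor K \rfloor + h - 2$.
\end{corollary}

\begin{proof}
Put $k := \lfloor K \rfloor + 1 > K$, and assume that $X$ has a minimal factorization with at least $k + h - 2$ summands. If $h$ of these have $k$ or more elements, we merge all the others into one of them. Theorem \ref{thm:main} then gives
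$$
|S| \le \frac{K}{k}\,|S| + \bigl(2^9h^4k^5c\bigr)^{h/(h-1)}|S|,
$$
which is false for small $c$.

Hence, there are $k - 1$ summands with fewer than $k$ elements each. Their sum $B$ satisfies $k \le |B| \le k^k$ by \eqref{eq:minimal}, and $X = A + B$ for some $A$. Write each $s \in S$ as $a_s + b_s$ accordingly. Lemma \ref{lem:thin}\ref{thin:ii}, with $D_s = B - b_s$ and $D = B - B$, shows that
$$
K|S| \ge |X| \ge k|S| - k^{4k}g \ge (k - k^{4k}c)\,|S|.
$$
This is again false for small $c$.
\end{proof}

We close the section by checking that these results are sharp.

\begin{examples}\label{exa:sharp}
Fix $h \ge 2$. For $i \in \llb 1, h \rrb$, let $E_i := \{0\} \cup \{3^{hj + i} \colon j \in \mathbb N\}$, and let $E_i(m)$ consist of the $m \ge 2$ smallest elements of $E_i$. For $r \in \llb 1, h \rrb$, the set $P_r := E_1(m) + \cdots + E_r(m)$ has $m^r$ elements. It is also $m^{r-1}$-thin. Indeed, by the uniqueness of ternary expansions with digits $0, \pm 1$, a non-zero difference $\sum_i (e_i - e_i')$ determines each $e_i - e_i'$. One of these is non-zero, and it determines the corresponding $e_i$.
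\begin{enumerate}[label=\textup{(\arabic*)}]
\item In Theorem \ref{thm:main}, take $S = X = P_h$ and $g = m^{h-1}$, with $m \ge k$. Then $|S \cap X| - |X|/k = (1 - 1/k)\,g^{h/(h-1)}$. So the exponent of $g$ cannot be lowered.
\item Take $S = P_{h-1}$, $g = m^{h-2}$, and $X = S + \llb 0, k-1 \rrb$. Then $|S \cap X| = |S| \ge |X|/k$, while $g^{h/(h-1)} = o(|S|)$ as $m \to \infty$. So the coefficient $1/k$ cannot be lowered.
\item With $S$ as in the previous item, the set $X = S + \llb 0, \lfloor K \rfloor - 1 \rrb$ satisfies the hypotheses of Corollary \ref{cor:lengths} for large $m$. Each $E_i(m)$ is an atom of $\mathcal P_{\fin,0}(\mathbb N)$, since it contains no sum of two of its non-zero elements. The sets $E_1(m), \ldots, E_{h-1}(m)$ and $\lfloor K \rfloor - 1$ copies of $\{0, 1\}$ thus form a factorization of $X$ of length $\lfloor K \rfloor + h - 2$. It is minimal, because omitting a summand decreases the maximum.
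\end{enumerate}
\end{examples}

\section{Perturbations of infinite sets}
\label{sec:infinite}

Given $Y \subseteq [0, \infty)$ and a real number $x$, we write $Y[x] := Y \cap [0, x]$. Asymptotic notation refers to $x \to \infty$. Our first result requires no regularity in the growth of the set being perturbed.

\begin{theorem}\label{thm:general}
Let $h, k \ge 2$ be integers, and let $S \subseteq \mathbb N$ be an infinite set such that $S[x]$ is $g(x)$-thin, where $g(x) = o(|S[x]|^{1 - 1/h})$. If $R$ is a sum of $h$ subsets of $\mathbb N$ with at least $k$ elements each, then
$$
\liminf_{x \to \infty} \frac{|S \cap R[x]| - |R[x]|/k}{|S[x]|} \le 0
\qquad\text{and}\qquad
\limsup_{x \to \infty} \frac{|R[x] \sd S[x]|}{|S[x]|} \ge 1.
$$
\end{theorem}

\begin{proof}
The second inequality is the case $k = 2$ of the first, because $|R[x] \sd S[x]| = |S[x]| + |R[x]| - 2|S \cap R[x]|$. Write $R = A_1 + \cdots + A_h$ with $|A_i| \ge k$, and suppose that the first inequality fails. There is then $\delta > 0$ such that, for all large $x$,
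\begin{equation}\label{eq:contra}
|S \cap R[x]| \ge \frac{|R[x]|}{k} + \delta\,|S[x]|, \qquad\text{and in particular}\qquad |R[x]| \le k\,|S[x]|.
\end{equation}

\textsc{Case 1:} Some summand $B = A_i$ is finite. Let $A$ be the sum of the others and $\beta := \max B$. Write each $s \in S \cap R[x]$ as $a_s + b_s$ with $a_s \in A$ and $b_s \in B$, so that $s + (B - b_s) \subseteq R[x + \beta]$. By Lemma \ref{lem:thin}\ref{thin:ii},
$$
k\,|S \cap R[x]| \le |R[x + \beta]| + g(x)|B|^4 \le |R[x]| + \beta + g(x)|B|^4 = |R[x]| + o(|S[x]|).
$$
This contradicts \eqref{eq:contra}.

\smallskip
\textsc{Case 2:} All summands are infinite. There are arbitrarily large $x$ with $|S[hx]| \le h^2|S[x]|$. Otherwise, for some $x$ and all $j \in \mathbb N$, we would have $h^{2j} \le |S[h^j x]| \le h^j x + 1$. Fix an integer $k' \ge 2$ with $kh^2/k' \le \delta/2$. For large $x$ as above, each $A_i[x]$ has at least $k'$ elements. Moreover, the set $X := A_1[x] + \cdots + A_h[x]$ satisfies $R[x] \subseteq X \subseteq R[hx]$, whence $|X| \le kh^2|S[x]|$. Applying Theorem \ref{thm:main} to $S[x]$ and $X$, we find that
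$$
|S \cap R[x]| \le \frac{|X|}{k'} + O\bigl(g(x)^{h/(h-1)}\bigr) \le \Bigl(\frac\delta2 + o(1)\Bigr)|S[x]|,
$$
which again contradicts \eqref{eq:contra}.
\end{proof}

The squares up to $x$ form an $O_\eps(x^\eps)$-thin set, so the case $h = 2$ already proves Erd\H{o}s's conjecture. To get a bound at \textit{every} scale, and to treat products later on, we need an argument that does not look beyond $x$. Call a subset of $[0, \infty)$ \evid{locally finite} if it has finitely many elements in each bounded interval.

\begin{proposition}\label{prop:local}
Let $A, B, S \subseteq [0, \infty)$ be locally finite and $R := A + B$. Let $0 < w \le x$ be such that $|A[w]|, |B[w]| \ge 2$. If $S[x]$ is $g$-thin, then
$$
|R[x] \sd S[x]| \ge |S[x - w]| - 2^{11}\,\frac{x}{w}\, g^{2/9}\, |S[x]|^{8/9}.
$$
\end{proposition}

\begin{proof}
Put $n := |S[x]|$ and $E := g^{2/9}n^{8/9}$. If $n \le g^2$, the right-hand side is not positive; and if $|R[x]| > 2n$, the left-hand side exceeds $n$. So we may assume that $L := (n/g^2)^{1/9} \ge 1$ and $|R[x]| \le 2n$. Note that $n/L = L^8g^2 = E$.

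For each positive integer $j \le x/w$, consider the set
$$
X_j := A[jw] + B[x - jw] \subseteq R[x].
$$
These sets cover $R[x - w]$. In fact, if $a + b \le x - w$ with $a \in A$ and $b \in B$, then $j := \lfloor a/w \rfloor + 1$ satisfies $a \le jw \le a + w \le x - b$. Call $j$ \textit{wide} if $A[jw]$ and $B[x - jw]$ both have at least $4L^2$ elements. For a wide $j$, Proposition \ref{prop:large} with $h = 2$ gives
\begin{equation}\label{eq:wide}
|S \cap X_j| \le \frac{8n}{L} + 2^{10}L^8g^2 = 1032\,E.
\end{equation}

Let $T$ be the set of elements of $S \cap R[x - w]$ that lie in no $X_j$ with $j$ wide. Let $A'$ be the union of those sets $A[jw]$ that have fewer than $4L^2$ elements, and define $B'$ likewise from the sets $B[x - jw]$. Both families are chains, so $|A'|, |B'| < 4L^2$. Every $s \in T$ is of the form $a + b$ with $a \in A$ and $b \in B$, where $a \in A'$ or $b \in B'$.

Fix two-element sets $A'' \subseteq A[w]$ and $B'' \subseteq B[w]$, and put
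$$
D := \{0\} \cup (A'' - A') \cup (B'' - B'), \qquad\text{so that}\qquad |D| \le 17L^2.
$$
Take $s = a + b \in T$ as above. If $a \in A'$, replace $a$ with an element of $A'' \setminus \{a\}$; otherwise, replace $b$ with an element of $B'' \setminus \{b\}$. The sum increases by at most $w$, so there is a non-zero $z_s \in D$ with $s + z_s \in R[x]$. We apply Lemma \ref{lem:thin}\ref{thin:ii} to $S[x]$, with $D_s = \{0, z_s\}$ for $s \in T$ and $D_s = \{0\}$ for $s \notin T$. It yields $|S[x] \cup R[x]| \ge n + |T| - 145L^4g$, and hence
\begin{equation}\label{eq:narrow}
|T| \le |R[x] \setminus S| + 145\,E.
\end{equation}
Each element of $S[x - w]$ lies outside $R$, or in $T$, or in some $X_j$ with $j$ wide. So \eqref{eq:wide} and \eqref{eq:narrow} imply
$$
|S[x - w]| \le |S[x] \setminus R| + |R[x] \setminus S| + \Bigl(145 + 1032\,\frac xw\Bigr)E,
$$
and the claim follows since $x/w \ge 1$.
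\end{proof}

We can now prove a sharp form of Erd\H{o}s's conjecture, for arbitrary polynomial sequences.

\begin{theorem}\label{thm:erdos}
Let $f$ be an integer polynomial of degree $d \ge 2$ with positive leading coefficient, and let $S := f(\mathbb N) \cap \mathbb N$. For every decomposable set $R \subseteq \mathbb N$ and every $\eps > 0$, we have
$$
|R[x] \sd S[x]| \ge |S[x]| - O\bigl(x^{17/(18d) + \eps}\bigr).
$$
In particular, every decomposable subset of $\mathbb N$ differs from the set of squares in at least $(1 - o(1))\sqrt{x}$ elements up to $x$.
\end{theorem}

\begin{proof}
Suppose that $f(u) - f(v) = m \ne 0$ with $u, v \in \mathbb N$. Then $e := u - v$ is one of the $2\tau(m)$ integer divisors of $m$. Given $e$, the equation $f(v + e) - f(v) = m$ has degree $d - 1 \ge 1$ in $v$. There are thus at most $2(d-1)\tau(m)$ pairs $(u, v)$, and $S[x]$ is $O(x^\eps)$-thin.

Write $R = A + B$ with $|A|, |B| \ge 2$, and put $w := x^{1 - 1/(18d)}$. Proposition \ref{prop:local} applies for all large $x$. If $a$ is the leading coefficient of $f$, then $|S[x]| = (x/a)^{1/d} + O(1)$. It follows that $|S[x]| - |S[x - w]| = O(x^{17/(18d)})$. The error term in the proposition is $O(x^{1/(18d) + 8/(9d) + \eps})$, which is also of the required size.
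\end{proof}

\begin{remarks}
(1) The decomposable set $R = S + \{0, 1\}$ satisfies $|R[x] \sd S[x]| \le |S[x]|$, so the main term in Theorem \ref{thm:erdos} is optimal. The hypothesis $d \ge 2$ is needed, because an infinite arithmetic progression $S \subseteq \mathbb N$ with difference $a$ equals $S + \{0, a\}$.

\smallskip
(2) In Theorem \ref{thm:general}, the symbol $o$ cannot be replaced with $O$. In the notation of Examples \ref{exa:sharp}, take $S = R = E_1 + \cdots + E_h$. The set $S[x]$ lies between $\sum_i E_i[x/h]$ and $\sum_i E_i[x]$. Its size therefore has order $(\log x)^h$, and it is $O((\log x)^{h-1})$-thin.
\end{remarks}

\section{The multiplicative case}
\label{sec:mult}

We turn to the power monoid of $(\mathbb N^+, \cdot)$. A set $R \subseteq \mathbb N^+$ is \evid{multiplicatively decomposable} if $R = AB := \{ab \colon a \in A,\ b \in B\}$ for some $A, B \subseteq \mathbb N^+$ with $|A|, |B| \ge 2$. Taking logarithms puts us in the setting of Proposition \ref{prop:local}, and what remains is to bound the number of times a ratio of polynomial values can repeat.

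We use a theorem of Bombieri and Pila \cite{BP}: an absolutely irreducible real polynomial in two variables of degree $e \ge 2$ has $O_{e,\eps}(N^{1/e + \eps})$ zeros in $\llb 0, N \rrb^2$, uniformly in its coefficients. For $e = 2$, this just misses what we need, and we substitute the following classical estimate.

\begin{lemma}\label{lem:pell}
Let $P \ge 2$, and let $\Delta$ and $m$ be non-zero integers of absolute value at most $P$. The equation $U^2 - \Delta V^2 = m$ has $O_\eps(P^\eps)$ integer solutions with $|U|, |V| \le P$.
\end{lemma}

\begin{proof}
If $\Delta$ is a square, the left-hand side factors and there are at most $2\tau(m)$ solutions. Otherwise, $\xi := U + V\sqrt\Delta$ generates one of the at most $\tau(m)$ ideals of norm $|m|$ in the ring of integers of $\mathbb Q(\sqrt\Delta)$. If $\Delta < 0$, an ideal has at most six generators. If $\Delta > 0$, the generators of a principal ideal have the form $\pm\xi_0\eta^j$ with $j \in \mathbb Z$, where $\eta \ge (1 + \sqrt5)/2$ is the fundamental unit. Both $\xi$ and its conjugate have absolute value at most $2P^2$, and their product is $m$. Hence $1/(2P^2) \le |\xi| \le 2P^2$, which leaves $O(\log P)$ values of $j$.
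\end{proof}

\begin{lemma}\label{lem:ratios}
Let $f$ be an integer polynomial of degree $d$ with at least two distinct complex roots, $\lambda \ne 1$ be a positive rational, and $N \ge 2$ be an integer. The equation $f(u) = \lambda f(v)$ has $O_{d,\eps}(N^{1/3 + \eps})$ solutions in $\llb 0, N \rrb^2$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
It suffices to bound the number of zeros in $\llb 0, N \rrb^2$ of each irreducible factor $Q$ of $f(u) - \lambda f(v)$ over $\overline{\mathbb Q}$. If $Q$ is not proportional to a rational polynomial, its rational zeros are shared by a Galois conjugate not proportional to $Q$, and there are at most $d^2$ of them by B\'ezout's theorem. So assume that $Q$ has rational coefficients. If $\deg Q \ge 3$, the Bombieri--Pila theorem applies. For the other degrees, note that the top homogeneous part of $Q$ divides $u^d - \lambda v^d$, and is therefore square-free and not divisible by $v$.

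\smallskip
\textsc{Case 1:} $\deg Q = 1$. We may take $Q = u - \alpha v - \beta$, where $\alpha^d = \lambda$. Then $f(\alpha v + \beta) = \lambda f(v)$ identically, so the map $v \mapsto \alpha v + \beta$ permutes the roots of $f$. The set of roots has positive diameter, and this forces $|\alpha| = 1$. Thus $\lambda = 1$, which is excluded.

\smallskip
\textsc{Case 2:} $\deg Q = 2$. We may assume that $Q$ has five zeros in $\llb 0, N \rrb^2$. By B\'ezout's theorem, they determine $Q$ up to a scalar among the polynomials of degree at most $2$. By Cramer's rule, we can therefore scale
$$
Q = c_1u^2 + c_2uv + c_3v^2 + c_4u + c_5v + c_6
$$
so that its coefficients are integers of size $O(N^{10})$. We know that $c_1 \ne 0$ and $\Delta := c_2^2 - 4c_1c_3 \ne 0$. Put
$$
p := c_2c_4 - 2c_1c_5, \qquad m := p^2 - \Delta(c_4^2 - 4c_1c_6), \qquad U := \Delta v + p, \qquad V := 2c_1u + c_2v + c_4.
$$
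Completing squares gives $U^2 - \Delta V^2 - m = -4c_1\Delta\, Q$. Here $m \ne 0$, since $Q$ is absolutely irreducible. The map $(u, v) \mapsto (U, V)$ is injective, and $\Delta$, $m$, $U$, $V$ are bounded in absolute value by a fixed power of $N$. So $Q$ has $O_\eps(N^\eps)$ zeros in $\llb 0, N \rrb^2$, by Lemma \ref{lem:pell}.
\end{proof}

Our last theorem contains the conjecture of Hajdu and S\'ark\"ozy as the case $f(u) = u^d + 1$ with $d \ge 2$.

\begin{theorem}\label{thm:mult}
Let $f$ be an integer polynomial of degree $d \ge 1$ with positive leading coefficient, and let $S := f(\mathbb N) \cap \mathbb N^+$. The two conditions below are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{mult:a} $f$ has at least two distinct complex roots.
\item\label{mult:b} No set $R \subseteq \mathbb N^+$ with $|R[x] \sd S[x]| = o(x^{1/d})$ is multiplicatively decomposable.
\end{enumerate}
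Moreover, if \ref{mult:a} holds and $R = AB$, where each of $A, B \subseteq \mathbb N^+$ has at least two elements not exceeding $q$, then
\begin{equation}\label{eq:mult}
\liminf_{x \to \infty} \frac{|R[x] \sd S[x]|}{|S[x]|} \ge q^{-1/d}.
\end{equation}
\end{theorem}

\begin{proof}
\ref{mult:a} $\Rightarrow$ \ref{mult:b}. Since $|S[x]|$ is asymptotic to a positive multiple of $x^{1/d}$, it is enough to prove \eqref{eq:mult}. The elements of $S[x]$ are values $f(u)$ with $u = O(x^{1/d})$. By Lemma \ref{lem:ratios}, their logarithms form a $g$-thin subset of $\mathbb R$ with $g = O(x^{1/(3d) + \eps})$. For $x \ge q$, apply Proposition \ref{prop:local} to the images of $A$, $B$, and $S$ under the logarithm, with $\log q$ and $\log x$ in place of $w$ and $x$. As $\frac29 \cdot \frac13 + \frac89 = \frac{26}{27}$, we obtain
$$
|R[x] \sd S[x]| \ge |S[x/q]| - O\bigl(x^{26/(27d) + \eps}\log x\bigr).
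$$
For small $\eps$, the right-hand side is $(q^{-1/d} + o(1))\,|S[x]|$.

\smallskip
\ref{mult:b} $\Rightarrow$ \ref{mult:a}. If $f$ has only one root, that root is rational, and $f(u) = a(bu + c)^d$ for some positive rational $a$ and some $b \in \mathbb N^+$ and $c \in \mathbb Z$. The set $R := \{f(u) \colon u \in \mathbb N,\ bu + c > 0\}$ differs from $S$ in finitely many elements. Since $(b + 1)^d f(u) = f(u + (bu + c))$, we have $R = R\,\{1, (b+1)^d\}$, and \ref{mult:b} fails.
\end{proof}

\begin{remark}
For every large integer $q$, the set $R = S\,\{1, q\}$ gives equality in \eqref{eq:mult}, because $|R[x] \sd S[x]| \le |S[x/q]|$. So, in contrast with the additive case, $o(x^{1/d})$ cannot be replaced in condition \ref{mult:b} with any fixed positive multiple of $x^{1/d}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} A.~A.~Antoniou and S.~Tringali, \textit{On the arithmetic of power monoids and sumsets in cyclic groups}, Pacific J. Math. \textbf{312} (2021), 279--308.

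\bibitem{BG} P.-Y.~Bienvenu and A.~Geroldinger, \textit{On algebraic properties of power monoids of numerical monoids}, Israel J. Math. \textbf{265} (2025), 867--900.

\bibitem{BP} E.~Bombieri and J.~Pila, \textit{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CT} L.~Cossu and S.~Tringali, \textit{On the arithmetic of power monoids}, arXiv preprint (March 2025).

\bibitem{FT} Y.~Fan and S.~Tringali, \textit{Power monoids: A bridge between factorization theory and arithmetic combinatorics}, J. Algebra \textbf{512} (2018), 252--294.

\bibitem{GMR} K.~Gyarmati, M.~Matolcsi, and I.~Z.~Ruzsa, \textit{A superadditivity and submultiplicativity property for cardinalities of sumsets}, Combinatorica \textbf{30} (2010), 163--174.

\bibitem{HS2} L.~Hajdu and A.~S\'ark\"ozy, \textit{On multiplicative decompositions of polynomial sequences, I and II}, Acta Arith. \textbf{184} (2018), 139--150, and \textbf{186} (2018), 191--200.

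\bibitem{HS3} L.~Hajdu and A.~S\'ark\"ozy, \textit{On multiplicative decompositions of polynomial sequences, III}, Acta Arith. \textbf{193} (2020), 193--216.

\bibitem{Ka} A.~Kalmynin, \textit{On additive irreducibility of multiplicative subgroups}, arXiv preprint (2025).

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, \textit{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LW} L.~H.~Loomis and H.~Whitney, \textit{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{Os} H.-H.~Ostmann, \textit{Additive Zahlentheorie}, Springer, Berlin, 1956.

\bibitem{Pe} G.~Petridis, \textit{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{Pl} H.~Pl\"unnecke, \textit{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.

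\bibitem{Re} A.~Reinhart, \textit{On the system of length sets of power monoids}, arXiv:2508.10209.

\bibitem{Ru93} I.~Z.~Ruzsa, \textit{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{Ru09} I.~Z.~Ruzsa, \textit{Sumsets and structure}, in: Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, Basel, 2009, 87--210.

\bibitem{Sa} A.~S\'ark\"ozy, \textit{On additive decompositions of the set of quadratic residues modulo $p$}, Acta Arith. \textbf{155} (2012), 41--51.

\bibitem{SS} A.~S\'ark\"ozy and E.~Szemer\'edi, \textit{On the sequence of squares} (in Hungarian), Mat. Lapok \textbf{16} (1965), 76--85.

\bibitem{Sh} Y.~Shitov, \textit{How many Boolean polynomials are irreducible?}, Internat. J. Algebra Comput. \textbf{24} (2014), 1183--1189.

\bibitem{Tr} S.~Tringali, \textit{Power monoids and their arithmetic: a survey}, arXiv:2602.15754.

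\bibitem{Wi} E.~Wirsing, \textit{Ein metrischer Satz \"uber Mengen ganzer Zahlen}, Arch. Math. \textbf{4} (1953), 392--398.

\bibitem{Yip} C.~H.~Yip, \textit{Multiplicative irreducibility of small perturbations of the set of shifted $k$-th powers}, arXiv preprint (2025).

\end{thebibliography}

\end{document}
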